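\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ba}{\boldsymbol{a}}

\begin{document}

\title{The density of Sierpi\'nski numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Odlyzko asked whether the odd $k$ with $2^ak+1$ prime for some $a$ have a natural density, and whether covering congruences explain the exceptions. Under a uniform Hardy--Littlewood conjecture for one and two linear forms, we show that the density exists and that almost every Sierpi\'nski number has a finite covering set. Both statements hold unconditionally when primes are replaced by products of at most four large primes. Under the conjecture for all tuples, we also find the limiting distribution of the least exponent $a$.
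\end{abstract}

\maketitle

\section{Introduction}

In 1960, Sierpi\'nski \cite{Si} found infinitely many odd $k\geq1$ such that $2^ak+1$ is composite for every $a\geq1$. These are now called Sierpi\'nski numbers. His tool was the covering congruences that Erd\H{o}s \cite{Er50} had introduced for the equation $n=p+2^a$. Say that an odd squarefree integer $m$ \emph{covers} $k$ if $(2^ak+1,m)>1$ for all $a\geq1$. The primes dividing $m$ then form a \emph{covering set}. For instance, Selfridge's number $78557$ has the covering set $\{3,5,7,13,19,37,73\}$. Whether $m$ covers $k$ depends only on $k \bmod m$, so we may put
\[
\sigma_m:=\frac1m\,|\{k \bmod m: m\text{ covers }k\}|,\qquad \sigma:=\sup_m\sigma_m .
\]
At least a proportion $\sigma>0$ of the odd integers are thus Sierpi\'nski numbers.

Let $N(x)$ count the odd $k\leq x$ for which some $2^ak+1$ is prime. In 1979, Erd\H{o}s and Odlyzko \cite{EO} proved that $N(x)\gg x$. They asked whether $N(x)\sim cx$ for some constant $c$, and whether every Sierpi\'nski number has a covering set. Izotov \cite{Iz} constructed fourth powers that are Sierpi\'nski numbers and appear to have no covering set. Filaseta, Finch and Kozek \cite{FFK} conjectured that perfect powers are the only exceptions. As far as we know, neither the existence of $c$ nor an ``almost all'' form of this conjecture has been established, even conditionally.

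We obtain both from the following standard conjecture. It is a consequence, by partial summation, of Martin's Hypothesis UH \cite{Ma} for products of linear polynomials. Write $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise.

\begin{conjecture}[Uniform Hardy--Littlewood conjecture for $j$ linear forms]\label{conj}
Fix $j,B\geq1$. Let $F_1,\dots,F_j$ be pairwise non-proportional linear polynomials with integer coefficients of absolute value at most $x^B$. Suppose that their leading coefficients are positive and that $F_i\geq x/2$ on $(x,2x]$. Then, uniformly as $x\to\infty$,
\[
\frac1x\sum_{x<n\leq 2x}\prod_{i=1}^j\vartheta(F_i(n))
=(1+o(1))\prod_p\Bigl(1-\frac{\nu_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-j}+o(1),
\]
where $\nu_p$ is the number of roots of $F_1\cdots F_j$ modulo $p$.
\end{conjecture}

\begin{theorem}\label{thm:density}
Assume Conjecture \ref{conj} for $j=1$ and $j=2$. Then
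\[
N(x)\sim\frac{1-\sigma}{2}\,x ,
\]
and the Sierpi\'nski numbers without a finite covering set have density zero.
\end{theorem}

We cannot remove the hypothesis, so the question of Erd\H{o}s and Odlyzko remains open unconditionally. For almost primes, however, no hypothesis is needed, and the constant is the same.

\begin{theorem}\label{thm:almost}
Let $\psi(k)\to\infty$ with $\psi(k)=k^{o(1)}$. The odd $k$ for which some $2^ak+1$ is a product of at most four primes, each exceeding $\psi(k)$, have natural density $(1-\sigma)/2$. Apart from a set of density zero, every other odd $k$ has a finite covering set.
\end{theorem}

Both theorems face a difficulty that is unrelated to detecting primes. The effect of the primes dividing $m$ on the sequence $2^ak+1$ is measured by the weight
\[
W_m(k):=\frac{m}{\varphi(m)}\cdot\frac{|\{1\leq a\leq \ell(m):(2^ak+1,m)=1\}|}{\ell(m)},
\]
where $\ell(m)$ is the order of $2$ modulo $m$. Such weights are familiar from heuristics and computations; see Grantham and Granville \cite{GG} and Habsieger and Roblot \cite{HR}. We have $W_m(k)=0$ exactly when $m$ covers $k$. A priori, though, infinitely many primes might drive the weight to zero without any finite set of them forming a covering set. We show that this has probability zero.

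Let $\omega$ be a random element of $\prod_{p>2}\mathbb Z/p\mathbb Z$ with independent uniform coordinates, so that $W_m=W_m(\omega)$ is a random variable. The next result is unconditional.

\begin{theorem}\label{thm:weight}
As $m$ runs through the products of the first odd primes, $W_m$ converges to a limit $W$, almost surely and in $L^j$ for each $j\geq1$. Almost surely, $W=0$ if and only if $W_m=0$ for some $m$. In particular, $\P(W=0)=\sigma$.
\end{theorem}

With the conjecture for all $j$, Gallagher's method of moments \cite{Ga} shows that the number of primes follows a Poisson law whose parameter is a multiple of $W$.

\begin{theorem}\label{thm:poisson}
Assume Conjecture \ref{conj} for all $j$. Fix $t>0$, and let either
\begin{align}
R(k)&=|\{a\geq1: 2^a\leq k^t,\ 2^ak+1\text{ is prime}\}|, & \lambda&=\frac{2\log(1+t)}{\log2},\label{eq:caseS}\\
\text{or}\quad R(k)&=|\{a\geq1: k-2^a\text{ is prime}\}|, & \lambda&=\frac{2}{\log 2}.\label{eq:caseR}
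\end{align}
Then for each integer $r\geq0$,
\[
\lim_{x\to\infty}\frac2x\,|\{k\leq x\text{ odd}:R(k)=r\}|=\E\Bigl[e^{-\lambda W}\frac{(\lambda W)^r}{r!}\Bigr].
\]
\end{theorem}

Taking $r=0$ tells us how long one waits for the first prime.

\begin{corollary}
Assume Conjecture \ref{conj} for all $j$. Let $a(k)$ be the least $a\geq1$ with $2^ak+1$ prime, and put $a(k)=\infty$ if there is none. Then for each $t>0$,
\[
\lim_{x\to\infty}\frac2x\,\Bigl|\Bigl\{k\leq x\text{ odd}:a(k)>\frac{t\log k}{\log2}\Bigr\}\Bigr|=\E\bigl[(1+t)^{-2W/\log2}\bigr].
\]
Also, the integers $p+2^a$ have natural density $\frac12\E[1-e^{-2W/\log 2}]$.
\end{corollary}

\begin{remark}
The last density is Romanoff's constant. Romanoff \cite{Ro} proved that the lower density is positive, and the lower and upper densities are known to lie between $0.1076$ and $0.4904$ \cite{ES,CDL}. A probabilistic model for this problem was suggested by Bombieri and developed by Romani \cite{Rom}. Del Corso, Del Corso, Dvornicich and Romani \cite{DDDR} derived Bombieri's formulas under heuristic hypotheses and estimated the constant as $0.437$. We therefore do not claim \eqref{eq:caseR} as a new prediction. It is included because our argument deduces it from Conjecture \ref{conj} alone.
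\end{remark}

Section \ref{sec:residues} proves Theorem \ref{thm:weight}. Section \ref{sec:series} averages the singular series and derives a second moment criterion, which is applied to primes in Section \ref{sec:density} and to sieve weights in Section \ref{sec:almost}. Section \ref{sec:poisson} treats the higher moments.

\medskip
\noindent\textit{Notation.} The letters $p,q$ denote primes, and $d,m$ denote odd squarefree positive integers. The symbols $\E,\P$ refer to $\omega$, while $\E_x,\P_x$ refer to a uniformly chosen odd integer in $(x,2x]$. Implied constants are absolute unless subscripts indicate otherwise. Terms $o(1)$ may depend on any fixed parameter. We work on dyadic intervals and pass to natural densities without further comment.

\section{Reduced residues along powers of two}\label{sec:residues}

Let $L_a(n)$ denote either $2^an+1$ for all $a\geq1$, or $n-2^a$ for all $a\geq1$. In both cases $L_a$ has exactly one root modulo each odd prime $p$, and $L_a,L_b$ have the same root if and only if $\ell(p)\mid a-b$. Put
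\[
X_{m,a}:=\frac{m}{\varphi(m)}1_{(L_a(\omega),m)=1}.
\]
Then $\E X_{m,a}=1$, and $W_m$ is the mean of $X_{m,a}$ over a period in $a$. The measure-preserving map $\omega_p\mapsto-\omega_p^{-1}$, with $0\mapsto0$, carries one family to the other. So the choice of family does not affect the joint law of these variables.

If $m\mid m'$, independence gives
\begin{equation}\label{eq:martingale}
\E[W_{m'}\mid \omega\bmod m]=W_m.
\end{equation}
For $\ba=(a_1,\dots,a_j)$, let $\nu_p(\ba)$ be the number of classes modulo $\ell(p)$ occupied by the $a_i$. Then $\E\prod_iX_{m,a_i}=\prod_{p\mid m}\beta_p(\ba)$, where by Bernoulli's inequality
\begin{equation}\label{eq:beta}
\beta_p(\ba):=\Bigl(1-\frac{\nu_p(\ba)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-j}\leq\Bigl(1-\frac1p\Bigr)^{-(j-\nu_p(\ba))}.
\end{equation}

For an integer $s\geq1$, define
\[
g_s(d):=\prod_{p\mid d}\Bigl(\Bigl(1-\frac1p\Bigr)^{-s}-1\Bigr),\qquad G(h):=\prod_{p\mid 2^h-1}\Bigl(1-\frac1p\Bigr)^{-1},
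\]
so that $G(h)^s=\sum_{\ell(d)\mid h}g_s(d)$. Erd\H{o}s \cite{Er71} proved that the reciprocals of all the divisors of $2^h-1$ have sum $O(\log\log3h)$. This sum is at least $G(h)/\zeta(2)$, and so
\begin{equation}\label{eq:erdos}
G(h)\ll\log\log 3h\qquad(h\geq1).
\end{equation}

Part (i) of the next lemma is a version of Romanoff's classical estimate \cite{Ro}. Part (ii) is what we need for Theorem \ref{thm:weight}. It relies on the fact that \eqref{eq:erdos} is sharp when $h$ is a factorial.

\begin{lemma}\label{lem:orders}
\textup{(i)} For each $s\geq1$, the series $\sum_d g_s(d)/\ell(d)$ converges.

\textup{(ii)} Let $M=y!$ with $y\geq3$, and let $\ell_M(d)$ be the order of $2^M$ modulo $d$. There is an absolute constant $K$ such that
\[
\sum_{(d,\,2^M-1)=1}\frac{g_1(d)}{\ell_M(d)}\leq K.
\]
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:telescope}
\frac1h=\sum_{T\geq h}\frac1{T(T+1)}.
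\end{equation}
If $\ell(d)\leq T$, then $\ell(d)\mid T!$. By \eqref{eq:erdos}, the series in (i) is therefore at most
\[
\sum_{T\geq1}\frac{G(T!)^s}{T(T+1)}\ll_s\sum_{T\geq1}\frac{(\log 2T)^s}{T^2}<\infty.
\]
If $\ell_M(d)\leq T$, then $d\mid 2^{M\cdot T!}-1$. Hence
\[
\sum_{\substack{(d,\,2^M-1)=1\\ \ell_M(d)\leq T}}g_1(d)\leq\frac{G(M\cdot T!)}{G(M)}.
\]
The numerator is $\ll\log(y+T)$ by \eqref{eq:erdos}. Every odd prime $p\leq y$ divides $2^M-1$, so Mertens' theorem gives $G(M)\gg\log y$. The ratio is thus $\ll\log2T$ uniformly in $y$, and (ii) follows from \eqref{eq:telescope}.
\end{proof}

\begin{lemma}\label{lem:moments}
There is an absolute constant $C$ such that $\E W_m^j\leq(C\log 2j)^j$ for all $m$ and all integers $j\geq1$.
\end{lemma}

\begin{proof}
The moment is the mean of $\prod_{p\mid m}\beta_p(\ba)$ over $\ba$ modulo $\ell(m)$. Let $\mathcal Q_i$ be the set of $p\mid m$ such that $a_i\equiv a_{i'}\pmod{\ell(p)}$ for some $i'<i$. Each $p\mid m$ lies in exactly $j-\nu_p(\ba)$ of these sets. So \eqref{eq:beta} gives
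\[
\prod_{p\mid m}\beta_p(\ba)\leq\prod_{i=1}^j\prod_{p\in\mathcal Q_i}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
Put $\ell^*(d)=\max_{p\mid d}\ell(p)$, with $\ell^*(1)=1$. Fix $a_1,\dots,a_{i-1}$. The proportion of $a_i$ for which $\mathcal Q_i$ contains all prime factors of $d$ is at most $\min(1,j/\ell^*(d))$. Also, $\ell^*(d)\leq T$ implies $\ell(d)\mid T!$. Hence the mean of the $i$-th factor over $a_i$ is at most
\[
\sum_d\frac{j\,g_1(d)}{\max(j,\ell^*(d))}\leq\sum_{T\geq j}\frac{j\,G(T!)}{T(T+1)}\ll\log2j .
\]
Averaging over $a_j,a_{j-1},\dots,a_1$ in turn proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $m_y$ be the product of the primes dividing $2^{y!}-1$. Then $m_y\mid m_{y+1}$, and every $m$ divides some $m_y$. By \eqref{eq:martingale} and Lemma \ref{lem:moments}, the martingale $(W_{m_y})$ converges almost surely and in each $L^j$ to a limit $W$. Moreover, $W_m=\E[W\mid\omega\bmod m]$ for every $m$. This gives the convergence stated in the theorem.

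Let $\mathcal C=\bigcup_m\{W_m=0\}$. If $W_m=0$ and $m\mid m'$, then $W_{m'}=0$. So $W=0$ on $\mathcal C$, and $\P(\mathcal C)=\sigma$.

Now fix $y\geq3$, put $M=y!$, and condition on a class $\omega\bmod m_y$ with $W_{m_y}>0$. Choose $a_0$ with $X_{m_y,a_0}\geq1$. For $y'>y$, put $m'=m_{y'}/m_y$, which is coprime to $2^M-1$. Let $U$ be the mean of $X_{m',a_0+Mh}$ over a period in $h$. As $\ell(m_y)\mid M$, keeping only the exponents $a\equiv a_0\pmod M$ gives
\[
W_{m_{y'}}\geq U/M.
\]
Once $a_0$ is fixed, $U$ depends only on $\omega\bmod m'$, which the conditioning leaves uniform. Thus $\E U=1$. For two exponents $a_0+Mh$ and $a_0+Mh'$, inequality \eqref{eq:beta} gives
\[
\E[X_{m',a_0+Mh}X_{m',a_0+Mh'}]\leq\sum_{\substack{d\mid m'\\ \ell_M(d)\mid h-h'}}g_1(d).
\]
Averaging over $h,h'$ and applying Lemma \ref{lem:orders}(ii), we get $\E U^2\leq K$. By Cauchy--Schwarz, $U\geq\frac12$ with probability at least $1/(4K)$.

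Letting $y'\to\infty$, we find that $W\geq1/(2M)$ with conditional probability at least $1/(4K)$. Hence, off $\mathcal C$,
\[
\P(W>0\mid\omega\bmod m_y)\geq\frac1{4K}\qquad\text{for all }y\geq3 .
\]
We finish as in the usual extinction argument for branching processes. By L\'evy's zero--one law, the left side tends to $1_{W>0}$ almost surely. So $W>0$ almost surely off $\mathcal C$.
\end{proof}

\section{Properties of singular series along powers of two}\label{sec:series}

For distinct $a_1,\dots,a_j$, put $\Sg(\ba):=\prod_{p>2}\beta_p(\ba)$. In Gallagher's setting the singular series has mean $1$. Here its mean is a moment of $W$.

\begin{lemma}\label{lem:mean}
Fix $j\geq1$ and a continuous $w:[0,1]\to[0,\infty)$ with integral $1$. Put $w_a=w(a/A)/A$. Then as $A\to\infty$,
\[
\sum_{\substack{1\leq a_1,\dots,a_j\leq A\\ a_i\text{ distinct}}}w_{a_1}\cdots w_{a_j}\,\Sg(\ba)\longrightarrow\E W^j .
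\]
\end{lemma}

\begin{proof}
If $j=1$, then $\Sg=1=\E W$. So let $j\geq2$ and $s=j(j-1)$. Take $y$ large, and let $m$ be the product of the odd primes up to $y$. Write $\Sg=\Sg_1\Sg_2$, where $\Sg_1$ is the product over $p\mid m$. The function $\Sg_1$ is periodic in each variable and has mean $\E W_m^j$. With $\Sg_1$ in place of $\Sg$, the sum therefore tends to $\E W_m^j$.

Let $G_y(h)$ be the part of the product $G(h)$ with $p>y$. The number $j-\nu_p(\ba)$ is at most the number of pairs $i<i'$ with $\ell(p)\mid a_i-a_{i'}$. By \eqref{eq:beta} and the inequality of arithmetic and geometric means,
\[
\Sg_1^2\leq\binom j2^{-1}\sum_{i<i'}G(|a_i-a_{i'}|)^s,\qquad
\Sg_2^2\leq\binom j2^{-1}\sum_{i<i'}G_y(|a_i-a_{i'}|)^s .
\]
Also $\beta_p\geq1-O_j(p^{-2})$, so $\Sg_2\geq1-O_j(1/y)$. It follows that
\[
(\Sg_2-1)^2\ll_j y^{-2}+\sum_{i<i'}\bigl(G_y(|a_i-a_{i'}|)^s-1\bigr).
\]
At most $A/\ell(d)$ positive integers $h\leq A$ are divisible by $\ell(d)$. Summing over distinct tuples, we obtain
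\[
A^{-j}\sum_{\ba}\Sg_1^2\ll_j\sum_d\frac{g_s(d)}{\ell(d)},\qquad
A^{-j}\sum_{\ba}(\Sg_2-1)^2\ll_j y^{-2}+\sum_{d>y}\frac{g_s(d)}{\ell(d)} .
\]
By Cauchy--Schwarz and Lemma \ref{lem:orders}(i), $A^{-j}\sum_{\ba}|\Sg-\Sg_1|$ tends to zero as $y\to\infty$, uniformly in $A$. Since $w$ is bounded and $\E W_m^j\to\E W^j$, the proof is complete.
\end{proof}

The next proposition turns two-point estimates into an upper bound for the exceptional set. We do not require the functions $f_a$ to be non-negative.

\begin{proposition}\label{prop:second}
For each $\varepsilon>0$ there is $\eta>0$, depending only on $\varepsilon$, with the following property. Let $w$ and $w_a$ be as in Lemma \ref{lem:mean}, with $A=A(x)\to\infty$. Let $f_a$, for $1\leq a\leq A$, be real functions on the odd integers in $(x,2x]$. Suppose that as $x\to\infty$,
\begin{enumerate}
\item[(a)] $\E_x[f_aW_m]\geq(1-\eta)\E[X_{m,a}W_m]+o(1)$ for each fixed $m$, uniformly in $a$;
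\item[(b)] $\E_x[f_af_b]\leq(1+\eta)\Sg(a,b)+o(1)$, uniformly in $a\neq b$;
\item[(c)] $\sum_{a\leq A}w_a^2\,\E_xf_a^2\leq\eta+o(1)$.
\end{enumerate}
Then
\[
\limsup_{x\to\infty}\P_x(f_a\leq0\text{ for all }a\leq A)\leq\sigma+\varepsilon .
\]
\end{proposition}

\begin{proof}
Put $F=\sum_aw_af_a$. By (b), (c) and Lemma \ref{lem:mean},
\[
\E_xF^2\leq(1+\eta)\E W^2+\eta+o(1).
\]
By (a) and periodicity in $a$, we have $\E_x[FW_m]\geq(1-\eta)\E W_m^2+o(1)$. Therefore
\[
\limsup_{x\to\infty}\E_x(F-W_m)^2\leq\E W^2-\E W_m^2+\eta(1+3\E W^2).
\]
Let $\tau>0$. If $F\leq0$, then either $W_m\leq\tau$ or $|F-W_m|>\tau$. We apply Chebyshev's inequality, take $m=m_y$, and let $y\to\infty$. This gives
\[
\limsup_{x\to\infty}\P_x(F\leq0)\leq\P(W\leq\tau)+\tau^{-2}\eta(1+3\E W^2).
\]
Choose $\tau=\eta^{1/3}$. As $\eta\to0$, the right side tends to $\P(W=0)$, which equals $\sigma$ by Theorem \ref{thm:weight}.
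\end{proof}

Conjecture \ref{conj} enters only through the following lemma.

\begin{lemma}\label{lem:conj}
Assume Conjecture \ref{conj} for a given $j$, and fix $t>0$. Suppose that $2^A\leq x^t$ if $L_a(n)=2^an+1$, and that $2^A\leq x/2$ if $L_a(n)=n-2^a$. Put $f_a(n)=\frac12\vartheta(L_a(n))$. Then, uniformly for distinct $a_1,\dots,a_j\leq A$,
\[
\E_x[f_{a_1}\cdots f_{a_j}]=(1+o(1))\Sg(\ba)+o(1).
\]
If $j=1$, then also $\E_x[f_aW_m]=\E[X_{m,a}W_m]+o(1)$ for each fixed $m$, uniformly in $a\leq A$.
\end{lemma}

\begin{proof}
Let $c$ be odd with $0<c<2m$. We apply the conjecture to $F_i(n)=L_{a_i}(2mn+c)$, with $x/(2m)$ in place of $x$. These polynomials have distinct rational roots, and their coefficients are bounded by a fixed power of $x$. Adjusting the endpoints changes $O(1)$ terms, each of size $O_{j,t}(\log^jx)$.

All values of the $F_i$ are odd, so the local factor at $2$ is $2^j$. The factor at $p\mid m$ is $\prod_iX_{p,a_i}(c)$, and at every other prime it is $\beta_p(\ba)$. Taking $m=1$ gives the first assertion. When $j=1$ we have $\beta_p=1$. Multiplying by $W_m(c)$ and averaging over $c$ then gives the second.
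\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

Let $L_a(n)=2^an+1$ and $f_a=\frac12\vartheta(L_a)$. For fixed $t>0$, take
\begin{equation}\label{eq:choice}
A=\frac{t\log x}{\log2},\qquad w(\alpha)=\frac{t}{(1+t\alpha)\log(1+t)},\qquad\lambda=\frac{2\log(1+t)}{\log2}.
\end{equation}
For $x<n\leq2x$ we have $\log L_a(n)=(1+ta/A)\log x+O(1)$. Hence, uniformly in $a\leq A$,
\begin{equation}\label{eq:indicator}
\lambda w_af_a(n)=(1+o(1))\,1_{L_a(n)\text{ is prime}} .
\end{equation}

Let $\varepsilon>0$, and take $\eta$ from Proposition \ref{prop:second}. Conditions (a) and (b) hold by Lemma \ref{lem:conj} with $j=1$ and $j=2$. By \eqref{eq:indicator},
\[
\sum_{a\leq A}w_a^2\,\E_xf_a^2=\frac{1+o(1)}{\lambda}\sum_{a\leq A}w_a\,\E_xf_a=\frac1\lambda+o(1).
\]
So (c) holds once $t$ is large enough that $\lambda\geq1/\eta$. Every $f_a$ vanishes at a Sierpi\'nski number. As $\varepsilon$ is arbitrary, the Sierpi\'nski numbers have upper density at most $\sigma/2$.

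On the other hand, every odd $k>m$ covered by $m$ is a Sierpi\'nski number. Those Sierpi\'nski numbers that have a covering set therefore have lower density at least $\sup_m\sigma_m/2=\sigma/2$. Both assertions of the theorem follow. \qed

\section{Proof of Theorem \ref{thm:almost}}\label{sec:almost}

We apply Proposition \ref{prop:second} to a sieve minorant. Taking the variance of such a minorant is a standard device for short intervals; see Friedlander \cite{Fr}. We use Kuhn's weights (see \cite[Chapter 9]{HaRi}), together with one extra small prime factor whose purpose is to secure condition (c).

Two sieve results are needed. The first is the fundamental lemma \cite[Lemma 6.3]{IK}. Take an arithmetic progression with $Y+O(1)$ terms, and a set of odd primes $p<z$ not dividing its difference. For each such $p$, remove $\nu_p\leq2$ classes modulo $p$. Then for $s\geq1$ the number of terms left is
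\begin{equation}\label{eq:FL}
(1+O(e^{-s}))\,Y\prod_p\Bigl(1-\frac{\nu_p}p\Bigr)+O(z^{2s}).
\end{equation}

The second is the linear sieve \cite[Chapters 11 and 12]{FI}. Let $P$ be a product of distinct primes below $z$, and let $D=z^s$. There are weights $\rho^\pm(d)$, supported on $d\mid P$ with $d\leq D$, such that $|\rho^\pm(d)|\leq1$, $\rho^\pm(1)=1$, and
\[
\sum_{d\mid n}\rho^-(d)\leq1_{(n,P)=1}\leq\sum_{d\mid n}\rho^+(d).
\]
Moreover, with $V=\varphi(P)/P$, we have uniformly as $D\to\infty$
\begin{align*}
\sum_d\frac{\rho^+(d)}d&\leq V\Bigl(\frac{2e^\gamma}s+o(1)\Bigr)&&(1\leq s\leq3),\\
\sum_d\frac{\rho^-(d)}d&\geq V\Bigl(\frac{2e^\gamma\log(s-1)}s+o(1)\Bigr)&&(2\leq s\leq4).
\end{align*}

\subsection*{The weights}
Fix $u\geq200$ and $v\geq3u$, to be chosen later, and let $x$ be large in terms of them. Let $L_a(n)=2^an+1$, $w=1$, and
\[
2^A=x^{0.01},\qquad z_0=x^{1/u},\qquad z_1=x^{0.12},\qquad z_2=x^{0.35},\qquad D=x^{0.48}.
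\]
Let $P_0$ be the product of the odd primes below $z_0$, and $P_1$ the product of the primes in $[z_0,z_1)$. For $P=P_1$ and $z=z_1$, take lower weights $\rho^-$ of level $D$. For each prime $q\in[z_1,z_2)$, take upper weights $\rho_q^+$ of level $D/q$. Put
\[
\xi(d)=\rho^-(d),\qquad \xi(qd)=-\tfrac12\rho_q^+(d)\qquad(d\mid P_1,\ z_1\leq q<z_2),
\]
and let $\xi$ vanish elsewhere. Write $H(n)=\sum_{d\mid n}\xi(d)$. If $H(n)>0$, then $(n,P_1)=1$ and at most one prime in $[z_1,z_2)$ divides $n$.

Here $V\asymp1/u$. By the linear sieve and Mertens' theorem,
\begin{align*}
\Xi:=\sum_d\frac{\xi(d)}d
&\geq V\Bigl(\frac{e^\gamma}2\log3-\frac{e^\gamma}4\int_{0.12}^{0.35}\frac{0.48\,d\alpha}{\alpha(0.48-\alpha)}+o(1)\Bigr)\\
&=V\Bigl(\frac{e^\gamma}4\log\frac{39}{35}+o(1)\Bigr)\gg\frac1u .
\end{align*}
The function $\xi$ is bounded by $1$, and is supported on squarefree $d\leq D$ with no prime factor below $z_0$. So $\sum_d|\xi(d)|/d\ll u$, and $|H(n)|\leq4^u$ for $1\leq n\leq x^2$.

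Let $\mathcal P$ be the set of primes in $(x^{1/v},z_0)$, and put
\[
\Pi:=\frac{\varphi(P_0)}{P_0}\sum_{p\in\mathcal P}\frac1{p-1}\asymp\frac{u\log(v/u)}{\log x},\qquad
f_a:=\frac{1}{\Pi\,\Xi}\,1_{(L_a,P_0)\in\mathcal P}\,H(L_a).
\]
Define $\widetilde f_a$ in the same way, with $|\xi|$ replacing $\xi$ in $H$ and with $\Xi$ unchanged. Both functions depend only on residues modulo odd primes, so they are also functions of $\omega$. We have $\E f_a=1$ and $\E\widetilde f_a\ll u^2$.

\subsection*{Correlations of the weights}
Let $Q$ be the product of the odd primes up to $x^{1/v}$. Then $f_a=X_{Q,a}Y_a$, where $Y_a$ depends only on which primes in $(x^{1/v},x)$ divide $L_a$. Also $\E Y_a=1$ and $Y_a\ll_{u,v}1$.

Let $a\neq b$ and $p>x^{1/v}$. If $p\nmid2^{|a-b|}-1$, the joint law of the events $p\mid L_a(\omega)$ and $p\mid L_b(\omega)$ is within $O(p^{-2})$ of the independent law in total variation, and $\beta_p(a,b)=1+O(p^{-2})$. At most $v$ such primes divide $2^{|a-b|}-1$, and for these the same statements hold with $O(p^{-1})$. Consequently
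\[
\E[Y_aY_b]=1+o(1),\qquad\E[X_{Q,a}X_{Q,b}]=(1+o(1))\Sg(a,b),
\]
uniformly in $a\neq b$. The same reasoning applies to $\widetilde f_a$, and we obtain
\begin{equation}\label{eq:model2}
\E[f_af_b]=(1+o(1))\Sg(a,b),\qquad\E[\widetilde f_a\widetilde f_b]\ll u^4\Sg(a,b).
\end{equation}
A fixed $m$ divides $Q$ for large $x$, so by independence
\begin{equation}\label{eq:model1}
\E[f_aW_m]=\E[X_{m,a}W_m],\qquad\E[\widetilde f_aW_m]\ll u^2\,\E[X_{m,a}W_m].
\end{equation}

We now pass from $\omega$ to the integers. The product $f_af_b$ is a linear combination of the indicators of the events
\[
\mathcal E=\{(L_a,P_0)=p,\ \ d\mid L_a,\ \ (L_b,P_0)=p',\ \ d'\mid L_b\}\qquad(p,p'\in\mathcal P),
\]
with coefficients $\xi(d)\xi(d')/(\Pi\,\Xi)^2$. There are at most $z_0^2D^2\leq x^{0.97}$ terms. On the odd integers, each event is either empty or a single class modulo $2\operatorname{lcm}(pd,p'd')$, sifted by the remaining primes dividing $P_0$. So \eqref{eq:FL}, with $z=z_0$ and $s=u/100$, gives
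\[
\P_x(\mathcal E)=(1+O(e^{-u/100}))\P(\mathcal E)+O(x^{-0.98}).
\]
Summing over the events and using \eqref{eq:model2}, we find
\begin{equation}\label{eq:pairs}
\E_x[f_af_b]=\bigl(1+O(u^4e^{-u/100})\bigr)\Sg(a,b)+o(1).
\end{equation}
Next we apply \eqref{eq:FL} to the events $\{(L_a,P_0)=p,\ d\mid L_a\}$ within each class modulo $m$. By \eqref{eq:model1}, this gives
\begin{equation}\label{eq:singles}
\E_x[f_aW_m]=\bigl(1+O(u^2e^{-u/100})\bigr)\E[X_{m,a}W_m]+o(1).
\end{equation}
It also gives $\E_x|f_a|\leq\E_x\widetilde f_a\ll u^2$. Since $|f_a|\leq4^u/(\Pi\,\Xi)$ and $A\asymp\log x$, we deduce that
\begin{equation}\label{eq:diagonal}
\sum_{a\leq A}w_a^2\,\E_xf_a^2\ll_u\frac1{A\Pi}\ll_u\frac1{\log(v/u)} .
\end{equation}

\subsection*{Completion of the proof}
Let $\varepsilon>0$, and take $\eta$ from Proposition \ref{prop:second}. First choose $u$ so large that \eqref{eq:singles} and \eqref{eq:pairs} give (a) and (b). The implied constants there do not depend on $v$. Then choose $v$ so large that \eqref{eq:diagonal} gives (c). Outside a proportion $\sigma+\varepsilon+o(1)$ of the odd $k\in(x,2x]$, there is then some $a\leq A$ with $f_a(k)>0$.

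The number of $k\leq2x$ for which $p^2\mid L_a(k)$ for some $a\leq A$ and $p>x^{1/v}$ is $O(A(x^{1-1/v}+x^{0.51}))=o(x)$. We discard these. If $f_a(k)>0$, then $L_a(k)$ is now squarefree. It has one prime factor in $\mathcal P$, no other below $z_1$, and at most one in $[z_1,z_2)$. It has at most two further prime factors, because $L_a(k)\leq3x^{1.01}<z_2^3$. So it is a product of at most four primes, each exceeding $x^{1/v}>\psi(k)$.

As $\varepsilon$ is arbitrary, the odd $k$ with no value of the required kind have upper density at most $\sigma/2$. Since $\psi(k)\to\infty$, they include all large odd $k$ covered by any fixed $m$. Those among them that have a covering set thus have lower density at least $\sigma/2$, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

In case \eqref{eq:caseS}, take $L_a(n)=2^an+1$, with $A$ and $w$ as in \eqref{eq:choice}. In case \eqref{eq:caseR}, take $L_a(n)=n-2^a$, with $2^A=x/2$ and $w=1$. Put $f_a=\frac12\vartheta(L_a)$. Then \eqref{eq:indicator} holds in both cases, with the respective value of $\lambda$.

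Let $Z(k)$ be the number of $a\leq A$ with $L_a(k)$ prime. For $x<k\leq2x$, the definitions of $R(k)$ and $Z(k)$ differ in only $O_t(1)$ exponents. Each of these gives a prime with probability $O_t(1/\log x)$. This follows from Lemma \ref{lem:conj}, with $t+1$ in place of $t$, in the first case, and from Chebyshev's bound in the second. So $\P_x(R\neq Z)=o(1)$.

By \eqref{eq:indicator} and Lemmas \ref{lem:conj} and \ref{lem:mean}, for each fixed $j\geq1$,
\[
\E_x\binom Zj=\frac{(1+o(1))\lambda^j}{j!}\sum_{\substack{a_1,\dots,a_j\leq A\\ a_i\text{ distinct}}}w_{a_1}\cdots w_{a_j}\,\E_x[f_{a_1}\cdots f_{a_j}]\longrightarrow\frac{\lambda^j\,\E W^j}{j!}.
\]
By Bonferroni's inequalities, the partial sums of $\sum_{j\geq r}(-1)^{j-r}\binom jr\binom Zj$ are alternately upper and lower bounds for $1_{Z=r}$. Every limit point of $\P_x(Z=r)$ therefore lies between any two consecutive partial sums of
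\[
\sum_{j\geq r}(-1)^{j-r}\binom jr\frac{\lambda^j\,\E W^j}{j!}.
\]
Lemma \ref{lem:moments} shows that this series converges absolutely. By Fubini's theorem its sum is $\E[e^{-\lambda W}(\lambda W)^r/r!]$, as required. \qed

\section{Future work}

Theorem \ref{thm:density} bounds the number of Sierpi\'nski numbers up to $x$ without a covering set by $o(x)$, whereas the conjecture in \cite{FFK} predicts $O(x^{1/2})$. A first step towards a quantitative bound would be to find how quickly $\P(0<W\leq\tau)$ decays as $\tau\to0$, since L\'evy's zero--one law gives no rate. It would also be of interest to reduce the number of prime factors in Theorem \ref{thm:almost}.

\end{document}
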